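\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}

\begin{document}
\title{Hierarchical Testing with Correlated Variables:\\
Error Control without Screening, at the Optimal Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tests for groups of variables in a Gaussian linear model with an
arbitrary high-dimensional design and unknown variance. For hierarchical
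multi sample splitting, Mandozzi and B\"uhlmann bound the familywise error
rate by $\alpha+B\delta$, where $B$ is the number of splits and $\delta$ the
probability that variable screening fails. We replace $B$ by a constant and
show that the remaining term is needed for that method. Our main result is a
new method with familywise error rate at most $\alpha$, over all groups at
once, which assumes only an upper bound $k$ on the number $s_0$ of active
variables. If $p/k\to\infty$ and $k\log(p/k)/n\to0$, then for every design it
detects all groups whose removal raises the squared error of the best
$k$-sparse fit to the mean above $(2+o(1))\sigma^2(k+s_0)\log(p/k)$. For
$s_0=k$ this threshold is optimal, including the constant, in the whole range.
If $\log k=o(\log p)$, it is optimal for every $s_0\ge1$, even for a single
group. Proofs follow the References.
\end{abstract}

\section{Introduction}

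Consider the linear model
\begin{equation}\label{model}
\by=\bx\beta^0+\eps,\qquad \eps\sim\cN_n(0,\sigma^2I),
\end{equation}
where $\bx$ is a fixed $n\times p$ matrix, $\sigma>0$ is unknown and $p$ may
be far larger than $n$. Write $\mu=\bx\beta^0$,
$S_0=\{j:\beta^0_j\neq0\}$ and $s_0=|S_0|$. When columns of $\bx$ are strongly
correlated, the data may show that a group contains an active variable without
showing which one. We therefore test the hypotheses
\[
H_{0,C}:\ \beta^0_j=0\ \text{ for all } j\in C,\qquad C\subseteq\{1,\dots,p\},
\]
and aim to reject groups that are as small as possible while controlling the
familywise error rate (FWER).

\citet{MB16} combine the hierarchical scheme of \citet{Mei08} with the sample
splitting of \citet{WR09} and \citet{MMB09}. Their main theorem states that
\begin{equation}\label{old}
\text{FWER}\le\alpha+1-(1-\delta)^B\le\alpha+B\delta ,
\end{equation}
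provided that in each of $B$ splits a selector retains all of $S_0$ with
probability at least $1-\delta$. The sequential refinement in \citet{MB16b}
has the same bound. To make $\delta$ small one needs conditions on the design
and on the size of the coefficients, and these are least plausible under high
correlation. In the simulations of \citet{MB16} the FWER reaches $0.99$ or
more when the correlation is $0.99$.

Several methods avoid screening. \citet{GRBC21} construct group tests by
debiasing; their guarantees are asymptotic and assume a covariance matrix with
eigenvalues bounded above and below. The group-bound of \citet{Mei15} is valid
for every design. Its target is the coefficient vector of least
$\ell_1$-norm, and its power is analyzed under a group compatibility
condition. \citet{WXZ22} obtain finite-sample confidence sets for the support
under an identifiability condition. Thus error control without screening is
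attainable, and the question is how much resolution it must cost. Rates for
related problems are given by \citet{NvdG13} and \citet{CG17}. Sharp constants
are known for estimation with orthogonal or independent Gaussian designs
\citep{SC16,GGWM24}. We know of no sharp constant for inference with an
arbitrary design.

\subsection{Our contribution}

We remove the screening assumption and determine the exact cost of doing so.
Suppose only that $s_0\le k$ for a given $k$, and measure the signal of a
group by
\begin{equation}\label{Delta}
\Delta_C=\sigma^{-1}\min\big\{\|\bx\beta^0-\bx\beta\|:\ \|\beta\|_0\le k,\
\beta_j=0\text{ for all }j\in C\big\},
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. We construct p-values whose FWER over
all $2^p$ groups is at most $\alpha$, for all $n$, $p$ and $\bx$
(Theorem~\ref{th:fwer}). If $p/k\to\infty$ and $k\log(p/k)/n\to0$, they reject
with probability tending to one all groups with
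\begin{equation}\label{threshold}
\Delta_C^2\ge(2+o(1))\,(k+s_0)\log(p/k),
\end{equation}
again for every design (Theorem~\ref{th:power} and Corollary~\ref{cor}).
Theorem~\ref{th:lower} gives matching lower bounds. The order $k\log(p/k)$
could be reached by thresholding residual sums of squares and using a union
bound. The optimal constant is the main difficulty.

We also sharpen \eqref{old} for the unchanged method of \citet{MB16}, under
the same assumptions. Its FWER is at most $\alpha+\delta/\gamma$ for every
$B$, where $\gamma$ is the quantile used for aggregation. For $\gamma<1/2$ it
can come arbitrarily close to $1-\exp(-\alpha-\delta/\gamma)$
(Theorem~\ref{th:split}). So a change of method is needed to reach the
level~$\alpha$.

Our construction draws on earlier ideas. We split the data by adding Gaussian
noise, as in \citet{RY23}, and we do so in continuous time, as in stochastic
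localization \citep{Eld13}. Confidence sets from likelihood ratios and regret
bounds are developed by \citet{APS12}, \citet{WRB20} and \citet{CFKN25}; the
small bets in Lemma~\ref{lem:evalue} correspond to the shifted losses of the
last paper. Our mixture runs over experts that react to the forecast itself,
a device from \citet{Vov07}. What appears to be new is the use of such experts
with nearly twice the Bayesian learning rate, indexed by the \emph{midpoints}
of pairs of candidate means. The parallelogram law then bounds the distance
between any two accepted means with the optimal constant
(Lemma~\ref{lem:pair}).

\subsection{Outline of the paper}

Section~\ref{sec:method} defines the method. Section~\ref{sec:fwer} treats
error control, both for the new method and for multi sample splitting.
Section~\ref{sec:power} gives the resolution of the new method, and
Section~\ref{sec:lower} shows in what sense it is optimal.

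\section{Description of method}\label{sec:method}

Fix an integer $1\le k<n$. We assume $2k\le p$, which can be arranged by
adding zero columns. Put
\[
L=k\log(ep/k),\qquad
\cM=\{\bx\beta:\|\beta\|_0\le k\},\qquad
\cM_C=\{\bx\beta:\|\beta\|_0\le k,\ \beta_C=0\}.
\]
For a set $J$ of variables, $V_J$ is the span of their columns and $\Pi_J$ is
the orthogonal projection onto $V_J$. The method has a tuning parameter
$\eta\in(0,1/2]$, and we set $\lambda=2-\eta$ and $\tau=3/\eta$. It assigns to
each candidate mean $m\in\cM$ a measure of evidence against it. The first
three steps are described for a data vector $y\in\RR^n$ with noise level one.

\subsection{Splitting}

Draw a standard Brownian bridge $W^\circ$ in $\RR^n$, independently of the
data, and put
\[
Z_t=ty+W^\circ_t,\qquad 0\le t\le1.
\]
If $y\sim\cN_n(m,I)$, then $Z_t-tm$ is a standard Brownian motion. Disjoint
time intervals thus act as independent subsamples, each of which involves all
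rows of $\bx$.

\subsection{Pilot fit}

Let $c$ be a point of $\cM$ nearest to $Z_\eta/\eta$, chosen measurably. No
variable is discarded on the basis of $c$. It serves to center the following
distribution $\pi$ on $\RR^n$: draw $j$ uniformly from $\{1,\dots,2k\}$, draw
$J$ uniformly among the sets of $j$ variables, and draw a point from
$\pi_J=\cN_n(\Pi_Jc,\tau^2\Pi_J)$.

\subsection{Testing a candidate mean}

For $t\in[\eta,1]$ and $a\in\RR^n$ define
\[
\Lambda(t,a)=\log\int\exp\Big\{\ip{z}{a}-\frac{\lambda^2}{2}(t-\eta)\|z\|^2\Big\}\,\pi(dz),
\]
and let $a_t$ solve
\begin{equation}\label{ode}
a_t=\lambda(Z_t-Z_\eta)+\lambda(\lambda-1)\int_\eta^t\nabla\Lambda(u,a_u)\,du .
\end{equation}
The gradient is taken in $a$. It is smooth, and it is a convex combination of
Gaussian posterior means of norm at most $\|c\|+\tau^2\|a\|$. Hence
\eqref{ode} has a unique solution for every continuous path $Z$, and $a_t$
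depends only on the path up to time $t$. Set
\begin{align}
F(m)&=\ip{m}{a_1}-\frac{\lambda^2}{2}(1-\eta)\|m\|^2-\Lambda(1,a_1),\label{F}\\
T(m;y)&=-\frac{\eta}{\lambda}F(m)+\eta^2\Big(\frac{\eta}{16}\|c-m\|^2-2L\Big).\label{T}
\end{align}
Large values of $T(m;y)$ speak against $m$.

\subsection{Aggregation and unknown variance}

Repeat these steps with $B\ge1$ independent bridges, giving
$T^{(1)},\dots,T^{(B)}$. For a trial noise level $r>0$ put
\[
\bar T_r(m)=\frac1B\sum_{b=1}^BT^{(b)}(m/r;\by/r),\qquad
\psi_r(m)=\frac n2(u-1-\log u)\quad\text{with }u=\frac{\|\by-m\|^2}{nr^2}.
\]
Let $R=\min_{m\in\cM}\|\by-m\|^2$, which is positive almost surely since
$k<n$. Let $\hat\sigma$ be the smallest element of the grid
$\mathcal G=\{e^{i/\sqrt n}:i\in\mathbb Z\}$ with $n\hat\sigma^2\ge R$. Define
\[
E_1(m)=\frac16\exp\big\{\bar T_{\hat\sigma}(m)-2\psi_{\hat\sigma}(m)\big\},\qquad
E_2(m)=\exp\Big\{\frac n4\Big(1-\frac{R}{\|\by-m\|^2}\Big)-2L\Big\},
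\]
and $E=(E_1+E_2)/2$. The p-value of a group $C$ is
\begin{equation}\label{pvalue}
P_*^C=\min\Big\{1,\ \sup_{m\in\cM_C}1/E(m)\Big\}.
\end{equation}
If $C\subseteq D$, then $\cM_D\subseteq\cM_C$ and so $P_*^D\le P_*^C$. The
p-values can therefore be read top-down along any cluster tree without a
hierarchical adjustment.

\subsection{Schematic summary of the method}

\begin{description}
\item[Step 1: Splitting.] For $b=1,\dots,B$:\quad
$\by/\hat\sigma\longrightarrow(Z_t)_{0\le t\le1}$.
\item[Step 2: Pilot fit.] For $b=1,\dots,B$:\quad
$Z_\eta\longrightarrow c\longrightarrow\pi$.
\item[Step 3: Testing.] For $b=1,\dots,B$:\quad
$(Z_t)_{\eta\le t\le1}\longrightarrow a_1\longrightarrow T^{(b)}$.
\item[Step 4: Aggregation.]
$T^{(1)},\dots,T^{(B)}\longrightarrow E\longrightarrow P_*^C$.
\end{description}

\section{Familywise error rate control}\label{sec:fwer}

The only assumption beyond the model \eqref{model} is
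\[
\text{(S) \emph{Sparsity bound}: } s_0\le k .
\]

\begin{theo}\label{th:fwer}
Assume (S). For every design $\bx$, every $\sigma>0$, $B\ge1$,
$\eta\in(0,1/2]$ and $\alpha\in(0,1)$,
\[
\PP\big(P_*^C\le\alpha\text{ for some }C\subseteq\{1,\dots,p\}
\text{ with }C\cap S_0=\emptyset\big)\le\alpha .
\]
\end{theo}

The proof is given after the References, as are all other proofs. Since the
statement covers all groups, the cluster tree may be chosen after seeing
$\by$. Columns may be collinear, and active coefficients may be arbitrarily
small. The assumptions behind \eqref{old}, recalled next, imply $s_0<n/2$ and
hence (S) with $k=\lfloor n/2\rfloor$. A smaller $k$ gives better resolution
guarantees.

\subsection{A sharp bound for multi sample splitting}

We recall the method of \citet{MB16}. A hierarchy $\cT$ is a family of
clusters, chosen without using $\by$, that contains $\{1,\dots,p\}$ and in
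which any two clusters are nested or disjoint. For $b=1,\dots,B$ the sample is
halved uniformly at random, independently of the other splits. A possibly
randomized selector computes a set $\hat S^{(b)}$ from the first half. On the
second half, the partial F-test for $C\cap\hat S^{(b)}$ in the model
$\hat S^{(b)}$ gives a p-value $p^{C,(b)}$, and
\[
p_{adj}^{C,(b)}=\min\big\{1,\ p^{C,(b)}\,|\hat S^{(b)}|/|C\cap\hat S^{(b)}|\big\}.
\]
We set $p_{adj}^{C,(b)}=1$ if the intersection is empty or the selected
columns are linearly dependent on the second half. With
$q^C_1\le\dots\le q^C_B$ the ordered adjusted p-values, put
\[
Q^C(\gamma)=\min\big\{1,q^C_{\lceil\gamma B\rceil}/\gamma\big\},\qquad
P^C=\min\Big\{1,(1-\log\gamma_{\min})\inf_{\gamma\in(\gamma_{\min},1)}Q^C(\gamma)\Big\}.
\]
The final p-values $Q_h^C(\gamma)$ and $P_h^C$ are the maxima of
$Q^D(\gamma)$ and $P^D$ over all $D\in\cT$ with $D\supseteq C$. The
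assumptions are, for each $b$,
\[
\text{(A1) }|\hat S^{(b)}|<n/2,\qquad\qquad
\text{(A2) }\PP(\hat S^{(b)}\supseteq S_0)\ge1-\delta .
\]

\begin{theo}\label{th:split}
Let $\alpha,\delta,\gamma,\gamma_{\min}\in(0,1)$.
\begin{enumerate}
\item Under (A1) and (A2), and for every $B$, the FWER at level $\alpha$ is at
most $\alpha+\delta/\gamma$ for the p-values $Q_h^C(\gamma)$, and at most
$\alpha+\delta/\gamma_{\min}$ for the p-values $P_h^C$.
\item Consider the supremum of the FWER over all $B$, models \eqref{model},
hierarchies and selectors satisfying (A1) and (A2). For $Q_h^C(\gamma)$ with
$\gamma<1/2$ it is at least $1-\exp(-\alpha-\delta/\gamma)$. For $P_h^C$ with
$\gamma_{\min}<1/2$ it is at least $1-\exp(-\delta/\gamma_{\min})$.
\end{enumerate}
\end{theo}

For the median the excess over $\alpha$ is thus at most $2\delta$, however
many splits are used. The first assertion uses the Markov inequality argument
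of \citet{MMB09}, applied also to the screening failures. It remains true with
the Shaffer improvement of \citet{MB16}. The second assertion shows that the
coefficients $1/\gamma$ and $1/\gamma_{\min}$ cannot be lowered, even with
genuine sample splits and F-tests.

\section{Resolution of the method}\label{sec:power}

The quantity in \eqref{Delta} is $\Delta_C=\dist(\mu,\cM_C)/\sigma$. It
depends only on $\mu$, $\sigma$ and the columns outside $C$, so correlation
within $C$ does not affect it. If $\Delta_C=0$, no test that is valid under
(S) can reject $C$ with probability above $\alpha$.

\begin{theo}\label{th:power}
Assume (S). Let $0<\zeta\le\alpha<1$ and suppose that
$H=2L+\log(2/\zeta)\le n/8$. For every design and every $B\ge1$, with
probability at least $1-2\zeta$ we have $P_*^C\le\alpha$ simultaneously for
all groups $C$ with
\[
\Delta_C^2>\frac{2\,e^{4\sqrt{H/n}}}{(1-\eta)^2}
\Big\{(k+s_0)\log\frac{170\,p}{k\eta}+4\eta L
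+\frac2\eta\Big(\log\frac1\zeta+7+\frac{64H^2}{n}\Big)\Big\}.
\]
\end{theo}

\begin{corr}\label{cor}
Fix $\alpha$, let $p/k\to\infty$ and $L/n\to0$, and choose
$\eta=\min\{1/2,(k/L+L/n)^{1/2}\}$. With probability tending to one, all
groups satisfying \eqref{threshold} are rejected. The convergence and the
$o(1)$ term are uniform over $\bx$, $\sigma$, $B$ and all $\beta^0$
satisfying (S).
\end{corr}

The bound $k$ may be fixed or growing, and $s_0$ need not be known.

\medskip\noindent
\textbf{Example.} Suppose that $\|\bx v\|^2\ge n\phi^2\|v\|^2$ for all $v$
with $\|v\|_0\le2k$. Then $\Delta_C^2\ge n\phi^2\|\beta^0_C\|^2/\sigma^2$. By
Corollary~\ref{cor}, the group $C$ is detected once
\[
\|\beta^0_C\|\ge(2+o(1))\,\frac{\sigma}{\phi}\sqrt{\frac{k\log(p/k)}{n}},
\]
whatever the size of the other coefficients. For comparison, the Lasso example
of \citet{MB16} asks, under a compatibility condition, that every active
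coefficient exceed a multiple of $\sigma s_0\sqrt{\log(p)/n}$. There the
condition is used for error control, whereas here it concerns only power.

\section{Optimality}\label{sec:lower}

\subsection{Lower bounds}

Procedures in the next theorem may be randomized and may depend on the design
in any way.

\begin{theo}\label{th:lower}
Fix $\alpha,\nu\in(0,1)$, let $p/k\to\infty$ and $L/n\to0$, and let
$1\le s\le k$. There is a sequence of designs with the following properties.
\begin{enumerate}
\item Let $\sigma=1$ be known. Consider any procedure whose FWER over all
groups is at most $\alpha$ for all $k$-sparse coefficient vectors. For some
$k$-sparse $\beta^0$, the probability that it rejects all groups with
\[
\Delta_C^2\ge(4-\nu)\,k\log(p/k)
\]
is at most $\alpha+o(1)$.
\item Suppose also that $\log k=o(\log p)$. There is a group $C$ such that
any test of $H_{0,C}$ with level $\alpha$, for all $k$-sparse coefficient
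vectors and all $\sigma$, has power at most $\alpha+o(1)$ at some $s$-sparse
$\beta^0$ and some $\sigma$ for which
\[
\Delta_C^2\ge(2-\nu)\,(k+s)\log(p/k).
\]
\end{enumerate}
\end{theo}

Together with Corollary~\ref{cor}, the first assertion identifies
$4k\log(p/k)$ as the exact worst-case threshold for simultaneous testing of
groups, in the whole range $k=o(p)$, $k\log(p/k)=o(n)$. The second assertion
applies to every hierarchy containing $C$. In its range, restricting attention
to a tree, or to one group, does not lower the worst-case threshold. It also
shows that the dependence on the bound $k$ persists when $s_0=1$. The designs
consist of blocks of highly correlated variables.

\subsection{Computation}

The method involves all supports of size at most $2k$, so its cost is
exponential in $k$. A guarantee for all designs cannot be expected in
polynomial time, as the reduction of \citet{Nat95} shows. Take an instance of
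the NP-complete problem Exact Cover by 3-Sets on $3k$ elements. Let $\bx$ be
its incidence matrix with a column of ones appended, padded with zero rows.
Let $C$ consist of the last variable, let $\beta^0$ have the single nonzero
entry $\beta^0_p=t>0$, and let $\sigma=1$. If an exact cover exists, then
$\Delta_C=0$. Otherwise any $k$ of the sets miss an element, and
$\Delta_C\ge t$. A test that is valid under (S) and reliably rejects when
$\Delta_C$ is polynomially large therefore decides the instance with bounded
error.

\section{Conclusions}

Groups of variables can be tested at familywise level $\alpha$ under a
sparsity bound alone, and the worst-case resolution of such tests is
$\Delta_C^2\sim4k\log(p/k)$. For multi sample splitting, the cost of screening
failures is to first order $\delta/\gamma$ when $\gamma<1/2$, and it does not
grow with the number of splits.

These results have limits. The new method establishes what is statistically
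possible and is not a practical algorithm for large $k$. Its optimality is a
worst-case statement over designs, and for well-conditioned designs debiasing
can detect weaker signals. Gaussian errors are used throughout. We have not
determined the threshold when $k\log(p/k)$ is of order $n$ or larger. Nor have
we determined it when $k$ is a power of $p$ and either the hierarchy is fixed
in advance or $s_0$ is much smaller than $k$; in those cases
\eqref{threshold} is only an upper bound.

\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori et~al.(2012)]{APS12}
Abbasi-Yadkori, Y., P\'al, D., and Szepesv\'ari, C. (2012).
Online-to-confidence-set conversions and application to sparse stochastic
bandits. In \emph{Proceedings of AISTATS}.

\bibitem[Cai and Guo(2017)]{CG17}
Cai, T.~T. and Guo, Z. (2017). Confidence intervals for high-dimensional
linear regression: minimax rates and adaptivity. \emph{Annals of Statistics},
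45:615--646.

\bibitem[Clerico et~al.(2025)]{CFKN25}
Clerico, E., Flynn, H., Kot{\l}owski, W., and Neu, G. (2025). Confidence
sequences for generalized linear models via regret analysis. arXiv:2504.16555.

\bibitem[Eldan(2013)]{Eld13}
Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a
stochastic localization scheme. \emph{Geometric and Functional Analysis},
23:532--569.

\bibitem[Guo et~al.(2024)]{GGWM24}
Guo, Y., Ghosh, S., Weng, H., and Maleki, A. (2024). A note on the minimax
risk of sparse linear regression. arXiv:2405.05344.

\bibitem[Guo et~al.(2021)]{GRBC21}
Guo, Z., Renaux, C., B\"uhlmann, P., and Cai, T.~T. (2021). Group inference in
high dimensions with applications to hierarchical testing. \emph{Electronic
Journal of Statistics}, 15:6633--6676.

\bibitem[Han and Verd\'u(1993)]{HV93}
Han, T.~S. and Verd\'u, S. (1993). Approximation theory of output statistics.
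\emph{IEEE Transactions on Information Theory}, 39:752--772.

\bibitem[Laurent and Massart(2000)]{LM00}
Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic
functional by model selection. \emph{Annals of Statistics}, 28:1302--1338.

\bibitem[Mandozzi and B\"uhlmann(2016a)]{MB16}
Mandozzi, J. and B\"uhlmann, P. (2016a). Hierarchical testing in the
high-dimensional setting with correlated variables. \emph{Journal of the
American Statistical Association}, 111:331--343. arXiv:1312.5556.

\bibitem[Mandozzi and B\"uhlmann(2016b)]{MB16b}
Mandozzi, J. and B\"uhlmann, P. (2016b). A sequential rejection testing method
for high-dimensional regression with correlated variables. \emph{International
Journal of Biostatistics}, 12:79--95.

\bibitem[Meinshausen(2008)]{Mei08}
Meinshausen, N. (2008). Hierarchical testing of variable importance.
\emph{Biometrika}, 95:265--278.

\bibitem[Meinshausen(2015)]{Mei15}
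Meinshausen, N. (2015). Group bound: confidence intervals for groups of
variables in sparse high dimensional regression without assumptions on the
design. \emph{Journal of the Royal Statistical Society, Series B},
77:923--945.

\bibitem[Meinshausen et~al.(2009)]{MMB09}
Meinshausen, N., Meier, L., and B\"uhlmann, P. (2009). P-values for
high-dimensional regression. \emph{Journal of the American Statistical
Association}, 104:1671--1681.

\bibitem[Natarajan(1995)]{Nat95}
Natarajan, B.~K. (1995). Sparse approximate solutions to linear systems.
\emph{SIAM Journal on Computing}, 24:227--234.

\bibitem[Nickl and van~de Geer(2013)]{NvdG13}
Nickl, R. and van~de Geer, S. (2013). Confidence sets in sparse regression.
\emph{Annals of Statistics}, 41:2852--2876.

\bibitem[Rasines and Young(2023)]{RY23}
Rasines, D.~G. and Young, G.~A. (2023). Splitting strategies for
post-selection inference. \emph{Biometrika}, 110:597--614.

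\bibitem[Su and Cand\`es(2016)]{SC16}
Su, W. and Cand\`es, E. (2016). SLOPE is adaptive to unknown sparsity and
asymptotically minimax. \emph{Annals of Statistics}, 44:1038--1068.

\bibitem[Vovk(2007)]{Vov07}
Vovk, V. (2007). Defensive forecasting for optimal prediction with expert
advice. arXiv:0708.1503.

\bibitem[Wang et~al.(2022)]{WXZ22}
Wang, P., Xie, M., and Zhang, L. (2022). Finite- and large-sample inference
for model and coefficients in high-dimensional linear regression with repro
samples. arXiv:2209.09299.

\bibitem[Wasserman et~al.(2020)]{WRB20}
Wasserman, L., Ramdas, A., and Balakrishnan, S. (2020). Universal inference.
\emph{Proceedings of the National Academy of Sciences}, 117:16880--16890.

\bibitem[Wasserman and Roeder(2009)]{WR09}
Wasserman, L. and Roeder, K. (2009). High dimensional variable selection.
\emph{Annals of Statistics}, 37:2178--2201.

\end{thebibliography}

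\section*{Proofs}

Throughout, $\xi$ is a standard Gaussian vector in $\RR^n$. Since
$\EE\exp(\chi^2_d/4)=2^{d/2}$,
\begin{equation}\label{count}
\sum_{|J|=2k}\EE\exp\big(\|\Pi_J\xi\|^2/4\big)\le2^k\binom{p}{2k}\le e^{2L}.
\end{equation}
We also use the bounds of \citet[Lemma 1]{LM00}: for $x>0$, each of the events
\begin{equation}\label{chi}
\chi^2_d>d+2\sqrt{dx}+2x\qquad\text{and}\qquad\chi^2_d<d-2\sqrt{dx}
\end{equation}
has probability at most $e^{-x}$.

\subsection*{Proof of Theorem \ref{th:fwer}}

We first treat a known variance and then an unknown one.

\begin{lemm}\label{lem:evalue}
If $m\in\cM$ and $y\sim\cN_n(m,I)$, then $\EE\exp T(m;y)\le1$.
\end{lemm}

\begin{proof}
Write $Z_t=tm+W_t$ with $W$ a standard Brownian motion. Condition on the path
up to time $\eta$, which fixes $c$ and $\pi$. Put $g_t=\nabla\Lambda(t,a_t)$
and
\[
F_t=\ip{m}{a_t}-\frac{\lambda^2}{2}(t-\eta)\|m\|^2-\Lambda(t,a_t),
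\]
so that $F_\eta=0$ and $F_1=F(m)$. By \eqref{ode},
$da_t=\lambda\,dW_t+\lambda\{m+(\lambda-1)g_t\}\,dt$. Differentiating under
the integral gives
\[
\partial_t\Lambda=-\frac{\lambda^2}{2}\big(\|\nabla\Lambda\|^2+\operatorname{tr}\nabla^2\Lambda\big).
\]
It\^o's formula therefore yields
$d\Lambda(t,a_t)=\ip{g_t}{da_t}-\frac{\lambda^2}{2}\|g_t\|^2dt$, and
\begin{align*}
dF_t&=\ip{m-g_t}{da_t}-\frac{\lambda^2}{2}\ip{m-g_t}{m+g_t}\,dt\\
&=\lambda\ip{m-g_t}{dW_t}+\lambda\Big(1-\frac\lambda2\Big)\|m-g_t\|^2dt .
\end{align*}
As $1-\lambda/2=\eta/2$, we obtain
\[
-\frac\eta\lambda F(m)=\eta\int_\eta^1\ip{g_t-m}{dW_t}
-\frac{\eta^2}{2}\int_\eta^1\|g_t-m\|^2dt .
\]
The exponential of the right side is the terminal value of a nonnegative local
martingale started at one. Its conditional expectation is at most one.

It remains to treat the second term of \eqref{T}. Write
$Z_\eta/\eta=m+\xi/\sqrt\eta$. Since $c$ is at least as close to this point as
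$m$ is, $\|c-m\|^2\le2\ip{\xi}{c-m}/\sqrt\eta$. The vector $c-m$ lies in some
$V_J$ with $|J|=2k$, so
\[
\eta\|c-m\|^2\le4\max_{|J|=2k}\|\Pi_J\xi\|^2 .
\]
By \eqref{count}, $\EE\exp(\eta\|c-m\|^2/16-2L)\le1$. By Jensen's inequality
this remains true when the exponent is multiplied by $\eta^2\le1$.
\end{proof}

\begin{lemm}\label{lem:scale}
Under (S), $\EE\,E(\mu)\le1$.
\end{lemm}

\begin{proof}
We show that $E_1(\mu)$ and $E_2(\mu)$ both have expectation at most one.
Write $\EE_r$ for expectation when $\by\sim\cN_n(\mu,r^2I)$, and abbreviate
$\psi_r=\psi_r(\mu)$ and $\bar T_r=\bar T_r(\mu)$. Since $\mu/r\in\cM$,
Lemma~\ref{lem:evalue} and convexity give $\EE_r\exp\bar T_r\le1$.

Put $w=\|\by-\mu\|^2/n$. The density of $\cN_n(\mu,r^2I)$ at $\by$ equals
$e^{-\psi_r}$ times a function of $w$ that does not involve $r$. Hence the
likelihood ratio of $\sigma$ against $r$ is $\exp(\psi_r-\psi_\sigma)$. As a
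function of $w$, the sum $\psi_r+\psi_\sigma$ is smallest at
$w=2r^2\sigma^2/(r^2+\sigma^2)$, where it equals $n\log\cosh x$ with
$x=\log(r/\sigma)$. Consequently
\[
\EE_\sigma\exp(\bar T_r-2\psi_r)=\EE_r\exp(\bar T_r-\psi_r-\psi_\sigma)
\le(\cosh x)^{-n}\le\frac1{1+nx^2/2}.
\]
As $r$ runs through $\mathcal G$, the value $\sqrt n\,x$ runs through a
translate of $\mathbb Z$. The sum of the last bound over $\mathcal G$ is
therefore at most $1+\int(1+t^2/2)^{-1}dt<6$. Bounding the term with
$r=\hat\sigma$ by the sum over $\mathcal G$ gives $\EE_\sigma E_1(\mu)\le1$.

For every $m\in\cM$, the vector $\mu-m$ lies in some $V_J$ with $|J|=2k$. Thus
$R\ge\|\eps\|^2-\max_{|J|=2k}\|\Pi_J\eps\|^2$, and with $\xi=\eps/\sigma$,
\[
E_2(\mu)\le e^{-2L}\sum_{|J|=2k}\exp\Big(\frac{n\|\Pi_J\xi\|^2}{4\|\xi\|^2}\Big).
\]
The variable $\|\xi\|^2$ has mean $n$ and is independent of $\xi/\|\xi\|$. By
Jensen's inequality given $\xi/\|\xi\|$, each summand has expectation at most
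$\EE\exp(\|\Pi_J\xi\|^2/4)$. Now \eqref{count} gives $\EE_\sigma E_2(\mu)\le1$.
\end{proof}

If $C\cap S_0=\emptyset$, then $\mu\in\cM_C$, so $P_*^C\le\alpha$ implies
$E(\mu)\ge1/\alpha$. This event does not depend on $C$. It has probability at
most $\alpha$ by Lemma~\ref{lem:scale} and Markov's inequality. \qed

\subsection*{Proof of Theorem \ref{th:split}}

\textbf{Proof of the first assertion.}
The maximal clusters among those satisfying the null hypothesis are disjoint.
Let $U_b$ be the minimum of $p_{adj}^{C,(b)}$ over these clusters; if there
are none, there is nothing to prove. Condition on split $b$, its first half
and $\hat S^{(b)}$. If $\hat S^{(b)}\supseteq S_0$, the F-tests of these
clusters are valid, and their weights $|C\cap\hat S^{(b)}|/|\hat S^{(b)}|$ sum
to at most one. So the conditional probability of $\{U_b\le x\}$ is at most
$x$. For every nonincreasing $f\ge0$ on $[0,1]$ it follows that
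\begin{equation}\label{calib}
\EE f(U_b)\le\int_0^1f(x)\,dx+\delta f(0).
\end{equation}
The Shaffer weights of the maximal null clusters also sum to at most one
\citep[proof of Theorem 2]{MB16}, so \eqref{calib} holds for them too.

A false rejection forces the rejection of a maximal null cluster. For
$Q_h^C(\gamma)$ this implies $U_b\le\alpha\gamma$ for at least $\gamma B$
splits. We take $f(x)=\gamma^{-1}1\{x\le\alpha\gamma\}$. For $P_h^C$, with
$c_0=1-\log\gamma_{\min}$, it implies that there is an integer
$j\in(\gamma_{\min}B,B]$ such that $U_b\le\alpha j/(c_0B)$ for at least $j$
splits. We take
\[
f(x)=\min\Big\{\frac1{\gamma_{\min}},\frac{\alpha}{c_0x}\Big\}\,1\{x\le\alpha/c_0\},
\]
which is at least $B/j$ on those splits. In both cases $\int_0^1f=\alpha$, and
a false rejection implies $B^{-1}\sum_bf(U_b)\ge1$. Markov's inequality and
\eqref{calib} give the claim.

\medskip\noindent
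\textbf{Proof of the second assertion.}
Fix $\gamma'\in(\gamma,1/2)$ and a large integer $K$, and put
$r=\lceil\gamma'K\rceil$. Let $n$ be even and large, $p=K+2$ and $\sigma=1$.
The first $K$ columns are the first $K$ unit vectors. Columns $K+1$ and $K+2$
are both equal to the vector with zeros in rows $1,\dots,K$ and ones
elsewhere. The only nonzero coefficient is $\beta^0_{K+1}=1$, so
$Y_i=\eps_i$ for $i\le K$. The hierarchy consists of the root and the
singletons. Choose an interval $A$ centered at zero and a number $t>0$ with
\[
\PP(\eps_1\in A)=\frac\delta r,\qquad\PP(|\eps_1|>t)=\frac{\alpha\gamma}{r+1}.
\]
For large $K$ these two events are disjoint.

The selector works as follows. If one of the halves contains fewer than $r$ of
the rows $1,\dots,K$, it returns $\{K+1\}$. Otherwise it draws uniformly a set
$I$ of $r$ such row labels from the first half and a set $J$ of $r$ such
labels from the second half. It returns $\{K+2\}$ if $Y_i\in A$ for some
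$i\in I$, and $\{K+1\}\cup J$ otherwise. It uses only responses from the first
half and satisfies (A1). By a union bound it satisfies (A2), even
conditionally on the split.

For $i\le K$, the probabilities of $i\in I$ and of $i\in J$ both equal $r/K$
times the probability that each half contains at least $r$ of the first $K$
rows. As $n\to\infty$ and then $K\to\infty$, this tends to $\gamma'>\gamma$.
Fix a large $K$. By the law of large numbers, the following event has
probability tending to one as $B\to\infty$, uniformly for large $n$: every
$i\le K$ belongs to $I$ in more than $\gamma B$ splits and to $J$ in more than
$\gamma B$ splits.

Now fix $B$ and let $n\to\infty$. In probability, the p-value of the root
tends to zero in every split, and so does that of $\{K+2\}$ whenever this
variable is selected. When $\{K+1\}\cup J$ is selected, the selected columns
are orthogonal on the second half, and the t-statistic of $j\in J$ tends to
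$\eps_j$. On the event above, and up to probability $o(1)$, there are two ways
to obtain a false rejection. If $\eps_i\in A$ for some $i\le K$, then
$\{K+2\}$ is rejected. If there is no such $i$ but $|\eps_j|>t$ for some
$j\le K$, then $\{j\}$ is rejected. The supremum of the FWER is thus at least
\[
1-\Big(1-\frac\delta r-\frac{\alpha\gamma}{r+1}\Big)^K .
\]
Letting $K\to\infty$ and $\gamma'\downarrow\gamma$ gives
$1-\exp(-\alpha-\delta/\gamma)$. Finally, $P_h^C\le c_0Q_h^C(\gamma)$ for
$\gamma>\gamma_{\min}$. Apply the result at level $\alpha/c_0$ and let
$\gamma\downarrow\gamma_{\min}$. \qed

\subsection*{Proof of Theorem \ref{th:power} and Corollary \ref{cor}}

The key step is a deterministic inequality. It says that two distant means
cannot both have small values of $T$. Put
\[
D=(k+s_0)\log\frac{170\,p}{k\eta}.
\]

\begin{lemm}\label{lem:pair}
Let $m=\bx\beta$ and $m'=\bx\beta'$ with $\|\beta\|_0\le k$ and
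$\|\beta'\|_0\le s_0\le k$. For every $y$ and every continuous path of the
bridge,
\[
\frac{T(m;y)+T(m';y)}{\eta}\ge\frac{\lambda(1-\eta)}4\|m-m'\|^2-\frac{2D}{\lambda}-4\eta L .
\]
\end{lemm}

\begin{proof}
Let $z=(m+m')/2$. The function $F$ in \eqref{F} is quadratic with Hessian
$-\lambda^2(1-\eta)I$. Hence
\begin{equation}\label{para}
F(m)+F(m')=2F(z)-\frac{\lambda^2(1-\eta)}4\|m-m'\|^2 .
\end{equation}
To bound $F(z)$, choose a set $J$ of $j=k+s_0$ variables that contains both
supports. Then $z\in V_J$ and $d=\dim V_J\le j$. The definition of $\Lambda$
gives $\int e^F d\pi=1$, and $\pi_J$ has weight $1/(2k\binom pj)$ in $\pi$.
Let $\rho=\cN_n(z,\Pi_J)$. By Jensen's inequality,
\[
\log\Big(2k\binom pj\Big)\ge\log\int e^Fd\pi_J\ge\int F\,d\rho-\mathrm{KL}(\rho\,\|\,\pi_J).
\]
Here $\int F\,d\rho=F(z)-\lambda^2(1-\eta)d/2\ge F(z)-2j$, and
\[
\mathrm{KL}(\rho\,\|\,\pi_J)=\frac d2(\tau^{-2}-1)+d\log\tau+\frac{\|z-\Pi_Jc\|^2}{2\tau^2}
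\le j\log\tau+\frac{\|z-c\|^2}{2\tau^2}.
\]
We have $\log(2k)\le j$, $\log\binom pj\le j\log(ep/k)$, $\tau=3/\eta$ and
$3e^4<170$. Therefore
\[
F(z)\le D+\frac{\eta^2}{18}\|z-c\|^2
\le D+\frac{\eta^2}{36}\big(\|c-m\|^2+\|c-m'\|^2\big).
\]
By \eqref{T} and \eqref{para},
\[
\frac{T(m;y)+T(m';y)}{\eta}=\frac{\lambda(1-\eta)}4\|m-m'\|^2-\frac2\lambda F(z)
+\frac{\eta^2}{16}\big(\|c-m\|^2+\|c-m'\|^2\big)-4\eta L .
\]
Insert the bound on $F(z)$. The terms involving $c$ have a nonnegative sum
because $2/(36\lambda)\le1/16$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{th:power}.}
We first show that every $m\in\cM$ with $E(m)<1/\zeta$ satisfies
\begin{equation}\label{Tsmall}
\bar T_{\hat\sigma}(m)\le t_0:=\log\frac1\zeta+7+\frac{64H^2}n .
\end{equation}
From $E_2(m)<2/\zeta$ we get $0\le1-R/\|\by-m\|^2<4H/n\le1/2$, and hence
$0\le\log(\|\by-m\|^2/R)\le8H/n$. Also $R\le n\hat\sigma^2<e^{2/\sqrt n}R$.
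Thus $x=\log\{\|\by-m\|^2/(n\hat\sigma^2)\}$ satisfies
$-2/\sqrt n\le x\le8H/n\le1$. Since $e^x-1-x\le x^2$ for $x\le1$,
\[
2\psi_{\hat\sigma}(m)\le nx^2\le4+64H^2/n .
\]
Now $E_1(m)<2/\zeta$ and $4+\log12<7$ give \eqref{Tsmall}.

By Lemma~\ref{lem:scale} and \eqref{chi} with $x=H$, with probability at least
$1-2\zeta$ we have both $E(\mu)<1/\zeta$ and
$\|\eps\|^2\le n\sigma^2e^{2\sqrt{H/n}}$. We work on this event. Since
$R\le\|\eps\|^2$ and $H\ge1$, it gives
$\hat\sigma^2\le\sigma^2e^{4\sqrt{H/n}}$.

Suppose that $P_*^C>\alpha$. Then some $m\in\cM_C$ has
$E(m)<1/\alpha\le1/\zeta$, so \eqref{Tsmall} holds for both $m$ and $\mu$.
Apply Lemma~\ref{lem:pair} to $m/\hat\sigma$ and $\mu/\hat\sigma$, with
$y=\by/\hat\sigma$, and average over the $B$ bridges:
\[
\frac{\lambda(1-\eta)}4\,\frac{\|m-\mu\|^2}{\hat\sigma^2}\le\frac{2D}\lambda+4\eta L+\frac{2t_0}\eta .
\]
Multiply by $\lambda/2\le1$ and use $\lambda^2\ge4(1-\eta)$. This yields
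\[
\Delta_C^2\le\frac{\|m-\mu\|^2}{\sigma^2}
\le\frac{2e^{4\sqrt{H/n}}}{(1-\eta)^2}\Big(D+4\eta L+\frac{2t_0}{\eta}\Big).
\]
Every group with a larger value of $\Delta_C^2$ is therefore rejected. \qed

\medskip\noindent
\textbf{Proof of Corollary \ref{cor}.}
We have $L/k\to\infty$ and $\eta\to0$. Take $\log(1/\zeta)=(L/k)^{1/4}$, so
that $\zeta\to0$ and $H\sim2L=o(n)$. Eventually $\eta\ge(k/L)^{1/2}$ and
$\eta\ge(L/n)^{1/2}$. The first inequality gives
$\log(170/\eta)=o(\log(p/k))$ and $(\log(1/\zeta)+7)/\eta=o(L)$. The second
gives $H^2/(n\eta)=o(L)$. The bound in Theorem~\ref{th:power} is thus
$(2+o(1))(k+s_0)\log(p/k)$. \qed

\subsection*{Proof of Theorem \ref{th:lower}}

We use a prior with one active variable per block, as in \citet{SC16}. We add
a large common component to each block, which pins down the coefficients of
any competing fit. Put
\[
\kappa=\nu/8,\qquad q=\lfloor p/(2k)\rfloor,\qquad\ell=\log q\sim\log(p/k),\qquad
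v=2(1-\kappa)\ell/n .
\]

\noindent
\textbf{The design.}
Take disjoint blocks $A_1,\dots,A_k,A'_1,\dots,A'_s$ of $q$ variables each,
and independent vectors $x_j\sim\cN_n(0,vI)$ for the variables in them. Let
$u_1,\dots,u_k$ be the first $k$ unit vectors and $u=u_1+\dots+u_k$. Put
$u'_b=u_b$ for $b<s$ and $u'_s=u_s+\dots+u_k$. For a number $h$ chosen below,
column $j$ is $hu_b+x_j$ if $j\in A_b$, it is $hu'_b+x_j$ if $j\in A'_b$, and
it is zero otherwise.

Let $\Theta=\prod_bA_b$ and $\Theta'=\prod_bA'_b$. We identify
$\theta\in\Theta\cup\Theta'$ with the set of its entries and write
$x(\theta)=\sum_{j\in\theta}x_j$. Coefficients equal to one on $\theta$ and
zero elsewhere give the mean $\mu_\theta=hu+x(\theta)$.

Let $\Pi$ be the projection onto the last $n-k$ coordinates, and let
$d(\cdot,\cdot)$ denote Hamming distance. Since $k\ell=o(n)$ and
$\log p=o(n)$, a union bound with \eqref{chi} shows that with probability
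tending to one, uniformly over $j$, $\theta,\tilde\theta\in\Theta$ and
$\theta'\in\Theta'$,
\begin{align}
\|x_j\|^2&\le(1+o(1))\,nv,\label{g1}\\
\|\Pi(x(\theta)-x(\tilde\theta))\|^2&\ge(1-o(1))\,2d(\theta,\tilde\theta)\,nv,\label{g2}\\
\|\Pi(x(\theta')-x(\theta))\|^2&\ge(1-o(1))\,(k+s)\,nv.\label{g3}
\end{align}

Let $J\subseteq\bigcup_bA_b$ with $|J|\le k$. As $h\to\infty$, the space $V_J$
converges to the span of the vectors $u_b$, for the blocks met by $J$, and the
differences $x_j-x_{j_b}$, where $j_b$ is a representative of $J\cap A_b$ and
$j$ runs through its other elements. Almost surely these differences together
with $u_1,\dots,u_k$ are linearly independent, because $n\ge2k$. If $J$ misses
a block, then $u$ is outside the limiting space, and
$\dist(\mu_\theta,V_J)\to\infty$ for all $\theta\in\Theta\cup\Theta'$.
Otherwise $J=\tilde\theta\in\Theta$, and
\[
\dist(\mu_\theta,V_{\tilde\theta})=\dist(x(\theta)-x(\tilde\theta),V_{\tilde\theta})
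\longrightarrow\|\Pi(x(\theta)-x(\tilde\theta))\| .
\]
Let $C(\tilde\theta)$ be the complement of $\tilde\theta$, so that
$\cM_{C(\tilde\theta)}=V_{\tilde\theta}$, and let $C'=\bigcup_bA'_b$. Fix
vectors $x_j$ that satisfy \eqref{g1}--\eqref{g3} and the linear independence
just used. For the second assertion they must also satisfy \eqref{cover}
below, which does not involve $h$. Then choose $h$ so large that, for all
$\theta,\tilde\theta\in\Theta$ and $\theta'\in\Theta'$,
\begin{align}
\dist(\mu_\theta,\cM_{C(\tilde\theta)})^2&\ge(4(1-\kappa)-o(1))\,d(\theta,\tilde\theta)\,\ell,\label{d1}\\
\dist(\mu_{\theta'},\cM_{C'})^2&\ge(2(1-\kappa)-o(1))\,(k+s)\,\ell.\label{d2}
\end{align}

\medskip\noindent
\textbf{Proof of the first assertion.}
Let $\theta$ be uniform on $\Theta$ and $\by=\mu_\theta+\xi$. Draw
$\tilde\theta$ from the posterior distribution of $\theta$ given $\by$,
independently of $\theta$ and of the procedure's randomization. Then
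$(\tilde\theta,\by)$ has the same law as $(\theta,\by)$. The group $C(\theta)$
is null under $\theta$, so
\begin{equation}\label{swap}
\PP(C(\tilde\theta)\text{ is rejected})=\PP(C(\theta)\text{ is rejected})\le\alpha .
\end{equation}

Fix a block $b$. The variable $\tilde\theta_b$ can be generated from
$x_{\theta_b}+\xi$ and randomness independent of $(\theta_b,\xi)$. Split the
event $\{\tilde\theta_b=\theta_b\}$ according to whether the likelihood ratio
of $\cN_n(x_{\theta_b},I)$ to $\cN_n(0,I)$ at $x_{\theta_b}+\xi$ exceeds
$q^{1-\kappa/2}$. On the part where it does not, change the measure to
$\cN_n(0,I)$ and sum over the $q$ values of $\theta_b$. This gives
\[
\PP(\tilde\theta_b=\theta_b)\le
\max_j\PP\big(\ip{x_j}{\xi}+\|x_j\|^2/2>(1-\kappa/2)\ell\big)+q^{-\kappa/2}.
\]
By \eqref{g1}, the Gaussian variable on the right has mean at most
$(1-\kappa+o(1))\ell$ and variance $O(\ell)$. So the bound tends to zero,
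uniformly in $b$, and $d(\theta,\tilde\theta)/k\to1$ in probability. By
\eqref{d1}, with probability tending to one, $C(\tilde\theta)$ is among the
groups with $\Delta_C^2\ge(4-\nu)k\log(p/k)$. By \eqref{swap}, the probability
of rejecting all such groups is at most $\alpha+o(1)$ on average over
$\theta$, and hence for some $\theta$.

\medskip\noindent
\textbf{Proof of the second assertion.}
We use the soft covering argument of \citet{HV93}. For a block $A$, let $t_A$
be the total variation distance between $q^{-1}\sum_{j\in A}\cN_n(x_j,I)$ and
$G=\cN_n(0,(1+v)I)$. Let $\iota(x,y)$ be the log density ratio of
$\cN_n(x,I)$ to $G$ at $y$, so that
\[
2t_A=\int\Big|\frac1q\sum_{j\in A}e^{\iota(x_j,y)}-1\Big|\,G(dy).
\]
Split each summand according to whether $\iota\le(1-\kappa/2)\ell$, and
subtract from each part its mean over $x_j$. The two means add up to one.
Bounding the first part by its standard deviation and the second by twice its
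mean gives
\[
2\,\EE t_A\le q^{-\kappa/4}+2\,\PP\big(\iota(x,x+\xi)>(1-\kappa/2)\ell\big),
\qquad x\sim\cN_n(0,vI).
\]
Now
\[
\iota(x,x+\xi)=\frac n2\log(1+v)+\frac{\|x+\xi\|^2}{2(1+v)}-\frac{\|\xi\|^2}2 .
\]
The first term is at most $(1-\kappa)\ell$. The rest has the law of
$\sqrt{v/(1+v)}\sum_{i\le n}N_iN_i'$ with independent standard normal
$N_i,N_i'$. Its moment generating function at $w=\kappa/8$ is at most
$(1-w^2v)^{-n/2}\le e^{2w^2\ell}$ for large $n$. By Chernoff's bound the
probability above is at most
$\exp(-w\kappa\ell/2+2w^2\ell)=q^{-\kappa^2/32}$. The assumption
$\log k=o(\log p)$ means that $k=q^{o(1)}$. Hence, with probability tending to
one,
\begin{equation}\label{cover}
\sum_{b=1}^kt_{A_b}+\sum_{b=1}^st_{A'_b}=o(1).
\end{equation}

Consider two mixtures. In the first, $\theta$ is uniform on $\Theta$ and
$\sigma^2=1$, so that $H_{0,C'}$ holds. In the second, $\theta'$ is uniform on
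$\Theta'$ and $\sigma^2=1+(k-s)v=1+o(1)$. In either mixture, replace the
contributions of the blocks, one at a time, by independent $\cN_n(0,vI)$
vectors. Convolution does not increase total variation distance, and the noise
always contains an independent $\cN_n(0,I)$ summand. So replacing block $A$
changes the law by at most $t_A$. In both cases the final law is
$\cN_n(hu,(1+kv)I)$.

By \eqref{cover}, the two mixtures are within $o(1)$ of each other in total
variation. A level $\alpha$ test of $H_{0,C'}$ therefore has average power at
most $\alpha+o(1)$ over $\Theta'$. Each $\theta'\in\Theta'$ corresponds to an
$s$-sparse coefficient vector, and by \eqref{d2} it satisfies
$\Delta_{C'}^2\ge(2-\nu)(k+s)\log(p/k)$ for large $n$. \qed

\end{document}
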